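\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Cb}{{\mathbf C}}
\newcommand{\Zb}{{\mathbf Z}}
\newcommand{\Fb}{{\mathbf F}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\mf}{{\mathfrak m}}
\newcommand{\nf}{{\mathfrak n}}
\newcommand{\id}{{\mathrm{id}}}

\numberwithin{equation}{section}

\begin{document}

\title[Universality of the DAHA of type $(C_n^\vee,C_n)$ via traces]{Universality of the Double Affine Hecke algebra of type $(C_n^\vee,C_n)$ via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Grantcharov's theorem that, in every rank, the completed double affine Hecke algebra (DAHA) of type $(C_n^\vee,C_n)$ is the universal formal deformation of a quantum torus crossed with the Weyl group of type $C_n$. The main point is the injectivity of the Kodaira--Spencer morphism. We obtain it for all parameters at once, without computing any cocycle, by taking the logarithmic determinant of a single relation of the DAHA.
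\end{abstract}
\maketitle

\section{Introduction}

Double affine Hecke algebras (DAHAs) originate in Cherednik's work on the Macdonald conjectures. Building on work of Noumi, Sahi \cite{Sahi} defined the DAHA of type $(C_n^\vee,C_n)$ in order to study Koornwinder polynomials. It depends on $q$ and on Hecke parameters $t_0,u_0,t_n,u_n,t$, of which the last is absent when $n=1$. If the Hecke parameters equal $1$ and $q=q_0\in\Cb^\times$, it becomes the crossed product $A$ of a quantum torus with the Weyl group of type $C_n$.

In this paper we give a new proof of the following result, which is Theorem~\ref{main} below: if $q_0$ is not a root of unity, then the completion of the DAHA at this point is the universal formal deformation of $A$.

The theorem is due to Oblomkov for $n=1$ \cite[Theorem 5.1]{Ob} and to Grantcharov in general \cite[Theorem 3.2.1]{Gr}. In between, Etingof and Oblomkov \cite{EO} determined the Hochschild cohomology of $A$ and pointed to the DAHA as its universal deformation. What their computation leaves to be proved is that the Kodaira--Spencer morphism is injective, that is, that no nonzero direction in the parameter space gives a trivial first-order deformation. Grantcharov does this by expanding Noumi's operators to first order and projecting the resulting cocycle to three conjugacy classes of the Weyl group. Each projection is then compared with the coboundaries of a quantum Koszul complex, two of them after reductions to ranks one and two that use the K\"unneth theorem and Van den Bergh duality.

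We replace these calculations by one identity. The DAHA satisfies the relation
\[
q^{1/2}\,T_n^\vee\,T_nT_{n-1}\cdots T_1T_0\,T_0^\vee\,T_1\cdots T_{n-1}=1,
\]
in which every factor but the first obeys a quadratic relation. If the first-order deformation in a direction $v$ is trivial, all these relations hold in $A[\ep]/\ep^2$. The units of that algebra have a logarithmic determinant $a+\ep b\mapsto a^{-1}b\in A/[A,A]$, whose value on each factor can be read off from the quadratic relation. The result is
\[
v_q[1]+v_{t_0}[s_0]+v_{u_0}[s_0^\vee]+v_{t_n}[s_n]+v_{u_n}[s_n^\vee]+2(n-1)v_t[s_1]=0\quad\text{in }A/[A,A],
\]
where $s_i,s_i^\vee\in A$ are the specializations of $T_i,T_i^\vee$. Now $A$ is a twisted group algebra and the terms lie over distinct conjugacy classes, each of which carries a trace. Hence $v=0$.

The only fact about DAHAs that we quote is Sahi's PBW theorem, which is what makes the DAHA a deformation of $A$ in the first place. The part of \cite{EO} that we need is reproved in Section~\ref{cohomology section}, and the vanishing of $HH^3(A)$ is not required. The zeros-and-residues construction of \cite{Gr} is a separate result, which we neither use nor reprove.

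Several ingredients come from earlier work. The plan of combining a dimension count with first-order non-triviality is that of \cite{Ob}, \cite[Section 4]{EOR} and \cite{Gr}. The product relation above is well known: it is a defining relation in rank one \cite{Ob,EOR}, and a form of it is one in the higher rank presentation of \cite[Section 3]{EGO}. The space $A/[A,A]$ already appears in the rank one arguments of \cite{EOR}, where it is isomorphic to $HH^2(A)$. In rank $n$ it corresponds to $HH^{2n}(A)$ instead, and our observation is that it still detects every parameter. Etingof \cite{Et} took the determinant of a product relation in a finite-dimensional representation to show that Hecke algebras of spherical orbifolds are not flat. Since $A$ has no such representations, we use an infinitesimal form of the determinant of de la Harpe and Skandalis \cite{HS}.

\section{The $CC_n^\vee$ DAHA and its specialization}

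Throughout, $n\geq1$ and $q_0\in\Cb^\times$ is not a root of unity. We fix a square root $q_0^{1/2}$. When $n=1$, the parameter $t$ is to be omitted everywhere. We write $d$ for the number of parameters, so $d=5$ if $n=1$ and $d=6$ if $n>1$.

\subsection{The double affine Hecke algebra}

Let $W=\langle s_0,\dots,s_n\rangle$ be the affine Weyl group of type $\widetilde C_n$. Its subgroup $W_0=\langle s_1,\dots,s_n\rangle$ is the group of signed permutations of the standard basis $e_1,\dots,e_n$ of $\Zb^n$, with $s_n$ changing the sign of $e_n$. Put
\[
\Fb=\Zb[q^{\pm1/2},t_0^{\pm1/2},u_0^{\pm1/2},t_n^{\pm1/2},u_n^{\pm1/2},t^{\pm1/2}],
\]
and set $t_i=t$ for $0<i<n$. The notation $U\sim u$ stands for $U-U^{-1}=u^{1/2}-u^{-1/2}$.

\begin{definition}[{\cite[Section 3]{Sahi}}]\label{DAHA}
The DAHA $H$ of type $(C_n^\vee,C_n)$ is the $\Fb$-algebra with invertible generators $T_0,\dots,T_n,X_1,\dots,X_n$, where the $X_j$ commute and
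\begin{enumerate}
\item $T_i\sim t_i$ for $0\leq i\leq n$;
\item the $T_i$ obey the braid relations of $W$ (there are none if $n=1$);
\item $T_iX_j=X_jT_i$ if $|i-j|>1$ or $(i,j)=(n,n-1)$;
\item $X_{i+1}=T_iX_iT_i$ for $0<i<n$;
\item $T_n^\vee:=X_n^{-1}T_n^{-1}\sim u_n$;
\item $T_0^\vee:=q^{-1/2}T_0^{-1}X_1\sim u_0$.
\end{enumerate}
\end{definition}

For $1<i<n$, the element $T_i$ also commutes with $X_{i-1}$. This follows from the braid relation, because $T_{i-1}$ commutes with $X_{i+1}=T_iT_{i-1}X_{i-1}T_{i-1}T_i$. For $w\in W$, let $T_w$ be the product of the $T_i$ along a reduced word for $w$.

\begin{thm}[{PBW theorem, \cite[Theorem 3.2 and Corollary 3.4]{Sahi}}]\label{PBW}
The elements $X^\alpha T_w$, with $\alpha\in\Zb^n$ and $w\in W$, form an $\Fb$-basis of $H$.
\end{thm}

\noindent Sahi states this over the fraction field of $\Fb$, which gives linear independence over $\Fb$. The elements also span over $\Fb$, since the relations move $T_i$ past $X_j^{\pm1}$, and reduce words in the $T_i$, without any division.

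By definition $T_n^\vee T_nX_n=1$ and $X_1=q^{1/2}T_0T_0^\vee$, while (4) gives $X_n=T_{n-1}\cdots T_1X_1T_1\cdots T_{n-1}$. Substituting, we obtain the product relation
\begin{equation}\label{product}
q^{1/2}\,T_n^\vee\,T_n\,(T_{n-1}\cdots T_1)\,T_0\,T_0^\vee\,(T_1\cdots T_{n-1})=1.
\end{equation}

Let $R=\Cb[[\hbar,t_0',u_0',t_n',u_n',t']]$, with maximal ideal $\mf$. We map $\Fb$ to $R$ by $q^{1/2}\mapsto q_0^{1/2}e^{\hbar/2}$, $t_0^{1/2}\mapsto e^{t_0'/2}$, and likewise for the other Hecke parameters. The \emph{completed DAHA} is
\[
\hat H=\varprojlim_k\,H\otimes_\Fb R/\mf^k.
\]

\subsection{The specialization as a twisted group algebra}

Let $A=H\otimes_\Fb R/\mf$. In $A$, relations (1) and (2) turn the $T_i$ into the generators $s_i$ of $W$. The other relations say that $W_0$ permutes and inverts the $X_j$, and that $s_0$ conjugates $X_1$ to $q_0X_1^{-1}$ and fixes the other $X_j$. So $A=\Cb[X_1^{\pm1},\dots,X_n^{\pm1}]\rtimes W$. Let $P_1=s_1\cdots s_n\cdots s_1$ be the sign change of $e_1$. The translations in $W$ have a basis $Y_1=P_1s_0,Y_2,\dots,Y_n$, which $W_0$ permutes and inverts. Therefore
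\[
A=B_{q_0}[n]\rtimes W_0,
\]
where $B_{q_0}[n]$ is the quantum torus generated by commuting $X_j^{\pm1}$ and commuting $Y_i^{\pm1}$ with $Y_iX_j=q_0^{\delta_{ij}}X_jY_i$. The images of $T_n,T_n^\vee,T_0,T_0^\vee$ in $A$ are
\begin{equation}\label{involutions}
s_n,\qquad s_n^\vee=X_n^{-1}s_n,\qquad s_0=Y_1^{-1}P_1,\qquad s_0^\vee=q_0^{1/2}X_1^{-1}Y_1^{-1}P_1,
\end{equation}
and each has square $1$.

Let $L=\Zb^n\oplus\Zb^n$ and $G=L\rtimes W_0$. For $\lambda=(\alpha,\beta)\in L$, put $Z^\lambda=X^\alpha Y^\beta$. Then
\begin{equation}\label{commutation}
wZ^\lambda w^{-1}=Z^{w\lambda},\qquad Z^\nu Z^\lambda=q_0^{\omega(\nu,\lambda)}Z^\lambda Z^\nu\qquad(w\in W_0,\ \nu,\lambda\in L),
\end{equation}
where $\omega((\alpha,\beta),(\alpha',\beta'))=\beta\cdot\alpha'-\alpha\cdot\beta'$ is a nondegenerate $W_0$-invariant form. For $g=(\lambda,w)\in G$, let $A_g=\Cb Z^\lambda w$. Then
\[
A=\bigoplus_{g\in G}A_g,\qquad A_gA_h=A_{gh}.
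\]
The nonzero elements of $A_g$ are invertible, and we say that they \emph{lie over} $g$. Conjugation by them defines an action of $G$ on $A$, in which $g$ sends $A_h$ to $A_{ghg^{-1}}$.

We call $(\lambda,w)\in G$ a \emph{reflection} if $w$ is a reflection in $W_0$ and $w\lambda=-\lambda$.

\begin{lemma}\label{classes}
The group $G$ has $d-1$ conjugacy classes of reflections. Over each class lies exactly one of the elements $s_n,s_n^\vee,s_0,s_0^\vee$ and, if $n>1$, $s_1$.
\end{lemma}

\begin{proof}
Conjugation by $(\nu,y)$ sends $(\lambda,w)$ to $(y\lambda+(1-w')\nu,\,w')$, where $w'=ywy^{-1}$. Every reflection in $W_0$ is conjugate to exactly one of $s_n$ and, if $n>1$, $s_1$.

If $n>1$ and $w=s_1$, then $w\lambda=-\lambda$ implies $\lambda\in(1-w)L$, so we get one class. If $w=s_n$, then $\lambda=(ke_n,le_n)$, and $(1-w)L$ consists of such vectors with $k,l$ even. The centralizer of $s_n$ in $W_0$ sends $e_n$ to $\pm e_n$. So we get four classes, indexed by $(k,l)$ modulo $2$. The elements \eqref{involutions} give $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ respectively.
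\end{proof}

\section{Deformation theory of the crossed product}

We begin by fixing terminology. Let $R'$ be a complete augmented commutative $\Cb$-algebra with augmentation ideal $\nf$, and put $A\hat\otimes R'=\varprojlim A\otimes R'/\nf^k$. A \emph{formal deformation} of $A$ over $R'$ is a continuous associative $R'$-bilinear product on $A\hat\otimes R'$ that reduces to the product of $A$ modulo $\nf$. An \emph{equivalence} of two deformations is a continuous $R'$-algebra isomorphism that reduces to the identity. A deformation $\star$ over $R$ and a continuous homomorphism $p:R\to R'$ give a deformation $\star_p$ over $R'$ by base change. One calls $\star$ \emph{universal} if every deformation over every $R'$ is equivalent to $\star_p$ for exactly one $p$.

By Theorem~\ref{PBW}, the map $X^\alpha w\mapsto X^\alpha T_w$ identifies $A\hat\otimes R$ with $\hat H$. From now on $\star$ denotes the resulting deformation of $A$. Write $x_1,\dots,x_d$ for the variables of $R$, and expand
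\[
a\star b\equiv ab+\sum_{j=1}^d x_j\,\mu_j(a,b)\pmod{\mf^2}\qquad(a,b\in A).
\]
The $\mu_j$ are Hochschild $2$-cocycles by associativity, and the \emph{Kodaira--Spencer morphism} is
\[
KS:\Cb^d\to HH^2(A),\qquad v\mapsto\Big[\sum_jv_j\mu_j\Big].
\]
We will never need a formula for the $\mu_j$.

\subsection{Hochschild cohomology in low degrees}\label{cohomology section}

The first assertion of the next lemma is contained in \cite[Theorem 5.1]{EO}, and the second matters only when $R'$ is not Noetherian. We include a direct proof. It rests on the passage from Hochschild cohomology to group cohomology, which is classical for group algebras \cite[Chapter X]{CE}. The Koszul complex that appears is the one used in rank one in \cite{EO,EOR}.

\begin{lemma}\label{cohomology}
We have $HH^1(A)=0$ and $\dim HH^2(A)\leq d$. Moreover, $HH^i(A,A\otimes I)=HH^i(A)\otimes I$ for every vector space $I$.
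\end{lemma}

\begin{proof}
For $g\in G$, choose $\tilde g\in A$ lying over $g$. Sending a Hochschild cochain $f$ to the function
\[
(g_1,\dots,g_i)\mapsto f(\tilde g_1,\dots,\tilde g_i)\,(\tilde g_1\cdots\tilde g_i)^{-1}
\]
identifies the Hochschild complex with the complex of group cochains for the conjugation action of $G$. Since $W_0$ is finite, we get
\[
HH^i(A,A\otimes I)=H^i(G,A\otimes I)=H^i(L,A\otimes I)^{W_0}.
\]
For any basis $\nu_1,\dots,\nu_{2n}$ of $L$, the cohomology of an $L$-module is computed by the Koszul complex of the commuting operators $\nu_j-1$. It therefore commutes with direct sums, which proves the second assertion. It also gives $H^i(L,A)=\bigoplus_OH^i(L,A_O)$, where $O$ runs over the orbits of $L$ acting on $G$ by conjugation and $A_O=\bigoplus_{g\in O}A_g$.

Fix $g=(\lambda,w)\in O$. Its stabilizer in $L$ is the direct summand $L^w$, whose corank $r$ is twice the rank of $1-w$ on $\Zb^n$. Choose the basis so that $\nu_{r+1},\dots,\nu_{2n}$ span $L^w$. By \eqref{commutation} we have $A_O\simeq\Cb[z_1^{\pm1},\dots,z_r^{\pm1}]$, where $\nu_j$ acts by $z_j$ for $j\leq r$ and by the scalar $c_j=q_0^{\omega(\nu_j,\lambda)}$ for $j>r$. So the Koszul complex of $A_O$ is the tensor product of the two-term complexes
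\[
\Cb[z_j^{\pm1}]\xrightarrow{\ z_j-1\ }\Cb[z_j^{\pm1}]\quad(j\leq r),\qquad\quad\Cb\xrightarrow{\ c_j-1\ }\Cb\quad(j>r).
\]
Those of the first kind have cohomology $\Cb$, in degree $1$. As $q_0$ is not a root of unity, $H^\bullet(L,A_O)$ vanishes unless $\omega(L^w,\lambda)=0$, and in that case it begins with a line in degree $r$. Only two cases contribute in degrees at most $2$.

If $r=0$, then $w=1$ and $\lambda=0$. The contribution is $H^i(L,\Cb)^{W_0}=\big(\bigwedge^i(V\oplus V)\big)^{W_0}$ with $V=\Cb^n$. It is zero for $i=1$, because $-1\in W_0$. It is a line for $i=2$, because every invariant bilinear form on $V$ is a multiple of the dot product.

If $r=2$, then $w$ is a reflection and $\omega(L^w,\lambda)=0$ means $w\lambda=-\lambda$. Thus $O$ consists of reflections of $G$. It contributes nothing to $H^1(L,A)$ and a line to $H^2(L,A)$. The group $W_0$ permutes these lines, in $d-1$ orbits by Lemma~\ref{classes}. The invariants in their sum therefore have dimension at most $d-1$.
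\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Let $n\geq1$, and suppose that $q_0$ is not a root of unity. Then the completed DAHA $\hat H$ is the universal formal deformation of $A=B_{q_0}[n]\rtimes W_0$ over $R$.
\end{thm}

\begin{proof}
Theorem~\ref{injective} below shows that $KS$ is injective. By Lemma~\ref{cohomology}, the classes $[\mu_j]$ then form a basis of $HH^2(A)$. The rest is the standard induction of deformation theory (compare \cite{Ge}), which we write out.

Fix $(R',\nf)$. A continuous homomorphism $p:R\to R'$ amounts to a choice of elements $p(x_j)\in\nf$. Let $k\geq1$, put $I=\nf^k/\nf^{k+1}$, and write $\partial$ for the Hochschild differential. Modulo $\nf^{k+1}$ we have two facts.
\begin{itemize}
\item[(a)] If deformations $\star',\star''$ agree modulo $\nf^k$, then $\star'-\star''$ is a $2$-cocycle with values in $A\otimes I$. For linear $\phi:A\to A\otimes I$, the map $\id+\phi$ is a homomorphism from $\star'$ to $\star''$ if and only if $\star'-\star''=\partial\phi$.
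\item[(b)] If $p'(x_j)=p(x_j)+v_j$ with $v_j\in\nf^k$, then $\star_{p'}-\star_p=\sum_jv_j\mu_j$.
\end{itemize}
Here (a) follows by expanding the associativity and homomorphism conditions, and (b) holds because $p$ and $p'$ agree on $\mf^2$ modulo $\nf^{k+1}$.

\emph{Existence.} Let $\star'$ be a deformation over $R'$. Suppose that $\star'\equiv\star_p$ modulo $\nf^k$, as is the case for $k=1$ and any $p$. Since the $[\mu_j]$ span, $\star'-\star_p\equiv\sum_jv_j\mu_j+\partial\phi$ modulo $\nf^{k+1}$, for some $v_j\in\nf^k$ and $\phi:A\to A\otimes\nf^k$. Add $v_j$ to $p(x_j)$, and transport $\star'$ along $\id+\phi$. By (a) and (b), the two products now agree modulo $\nf^{k+1}$. The corrections at step $k$ are trivial modulo $\nf^k$, so they converge to a homomorphism $p$ and an equivalence from the original $\star'$ to $\star_p$.

\emph{Uniqueness.} Let $\Phi$ be an equivalence from $\star_{p'}$ to $\star_p$. Suppose that $p'\equiv p$ and $\Phi\equiv\id$ modulo $\nf^k$, as is the case for $k=1$. Put $v_j=p'(x_j)-p(x_j)$, and write $\Phi\equiv\id+\phi$ modulo $\nf^{k+1}$. By (a) and (b), $\sum_jv_j\mu_j\equiv\partial\phi$. Since the $[\mu_j]$ are independent, $p'\equiv p$ modulo $\nf^{k+1}$, and so $\partial\phi\equiv0$. Since $HH^1(A,A\otimes I)=0$, we have $\phi\equiv[a,-]$ for some $a\in A\otimes\nf^k$. Composing $\Phi$ with the automorphism $\exp(-\operatorname{ad}a)$ of $\star_p$ makes $\Phi\equiv\id$ modulo $\nf^{k+1}$. By induction, $p'=p$.
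\end{proof}

We are left with the central step.

\begin{thm}\label{injective}
The Kodaira--Spencer morphism $KS:\Cb^d\to HH^2(A)$ is injective.
\end{thm}

The proof uses two lemmas. Let $[A,A]$ be the linear span of the commutators, and write $[a]$ for the class of $a\in A$ in the vector space $A/[A,A]$. Put $A[\ep]=A\otimes\Cb[\ep]/(\ep^2)$.

\begin{lemma}\label{determinant}
The map
\[
\ell:A[\ep]^\times\to A/[A,A],\qquad\ell(a+\ep b)=[a^{-1}b],
\]
is a group homomorphism. If a unit $U$ reduces to $s\in A$ and satisfies $U-U^{-1}=\ep c$ with $c\in\Cb$, then $2\ell(U)=c[s]$.
\end{lemma}

\begin{proof}
We have
\[
\ell\big((a+\ep b)(a'+\ep b')\big)=[a'^{-1}(a^{-1}b)a']+[a'^{-1}b']=[a^{-1}b]+[a'^{-1}b'].
\]
For the second claim, $U^2=1+\ep cs$, so $2\ell(U)=\ell(U^2)=c[s]$.
\end{proof}

\begin{lemma}\label{independence}
The classes of the $d$ elements $1,s_0,s_0^\vee,s_n,s_n^\vee$ and, if $n>1$, $s_1$ are linearly independent in $A/[A,A]$.
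\end{lemma}

\begin{proof}
The elements $q_0^{k/2}Z^\lambda w$, with $k\in\Zb$ and $(\lambda,w)\in G$, form a group $\Gamma$. It spans $A$, maps onto $G$, and contains the listed elements by \eqref{involutions}. Let $s$ be one of the listed elements, lying over $g\in G$. Suppose that two $\Gamma$-conjugates of $s$ lie over the same element of $G$. Their ratio is then some $q_0^{k/2}$. Both have square $1$, so $q_0^k=1$. Hence $k=0$ and the two conjugates are equal.

We can therefore define a linear functional $\tau_s$ on $A$ that equals $1$ on every $\Gamma$-conjugate of $s$ and vanishes on $A_h$ whenever $h$ is not conjugate to $g$. It is invariant under conjugation by $\Gamma$, so $\tau_s(\gamma a)=\tau_s(a\gamma)$ for $\gamma\in\Gamma$ and $a\in A$. As $\Gamma$ spans $A$, the functional $\tau_s$ vanishes on $[A,A]$. Finally, $\tau_s(s)=1$, while $\tau_s$ vanishes on the other listed elements by Lemma~\ref{classes}.
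\end{proof}

\begin{proof}[Proof of Theorem~\ref{injective}]
Suppose that $KS(v)=0$, where $v=(v_q,v_{t_0},v_{u_0},v_{t_n},v_{u_n},v_t)$. Then $\sum_jv_j\mu_j=\partial\phi$ for some linear $\phi:A\to A$, and $\id+\ep\phi$ is an algebra isomorphism onto $A[\ep]$ from the base change of $\hat H$ along $x_j\mapsto\ep v_j$. We may thus regard the $T_i$, $T_0^\vee$ and $T_n^\vee$ as units of $A[\ep]$ reducing to $s_i$, $s_0^\vee$ and $s_n^\vee$. The parameters become
\[
q=q_0(1+\ep v_q),\qquad u^{1/2}-u^{-1/2}=\ep v_u\quad\text{for }u\in\{t_0,u_0,t_n,u_n,t\}.
\]
Lemma~\ref{determinant} and the quadratic relations (1), (5) and (6) give
\[
2\ell(q^{1/2})=v_q[1],\qquad2\ell(T_i)=v_{t_i}[s_i],\qquad2\ell(T_0^\vee)=v_{u_0}[s_0^\vee],\qquad2\ell(T_n^\vee)=v_{u_n}[s_n^\vee].
\]
Now apply the homomorphism $2\ell$ to the product relation \eqref{product}. Since $s_1,\dots,s_{n-1}$ are conjugate in $W_0$, we obtain
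\[
v_q[1]+v_{t_0}[s_0]+v_{u_0}[s_0^\vee]+v_{t_n}[s_n]+v_{u_n}[s_n^\vee]+2(n-1)v_t[s_1]=0,
\]
where the last term is absent if $n=1$. By Lemma~\ref{independence}, $v=0$. This also completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
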